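\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sHom}{\mathcal H om}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\Hilb}{\mathsf{Hilb}}
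\newcommand{\FHilb}{\mathsf{FHilb}}
\newcommand{\Quot}{\mathsf{Quot}}
\newcommand{\FQuot}{\mathsf{FQuot}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\Var}{\mathsf{Var}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\add}{add}

\title{Flops, flag Hilbert schemes and motives of stable pair spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diaconescu, Porta, Sala and Vosoughinia used a pagoda flop to equate the Euler numbers of certain flag Hilbert schemes of a plane curve with those of the stable pair spaces of a space curve. We show that their identity comes from an isomorphism of schemes, which exists for the blow-up of any Cohen--Macaulay curve along any finite subscheme. The identity is also the extreme case of a flop formula with arbitrary multiplicities along the exceptional curves. We prove this formula motivically for any two projective crepant resolutions of a Gorenstein threefold. Their moduli spaces of Bryan--Steinberg pairs, unframed or framed along an arbitrary curve, have the same class in the Grothendieck ring of varieties with $\LL$ inverted. For pagoda flops the two spaces are piecewise isomorphic, and both are described by flags of fractional ideals on the curve.
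\end{abstract}

\maketitle

\section{Introduction}

The Euler numbers of the punctual Hilbert schemes of a plane curve singularity are encoded in the HOMFLY polynomial of its link \cite{OS,Mau}. For space curves the generating series is rational \cite{BRV}, but no comparable description is available. Diaconescu, Porta, Sala and Vosoughinia \cite{DPSV} connected the two situations through the flop $Y^+\to X\leftarrow Y^-$ of a $(0,-2)$-curve $\Sigma^\pm$ of width $n$.

They take a smooth surface $W\subset X$ whose strict transform in $Y^+$ is isomorphic to $W$ and meets $\Sigma^+$ transversely at one point $p$. They also take an integral curve $C\subset W$ that is singular at the singular point of $X$. Its strict transforms are a locally planar curve $C^+\simeq C$ and a space curve $C^-$, which meets $\Sigma^-$ at points $y_1,\dots,y_d$. Under an additional assumption on the strict transform of $W$ in $Y^-$, their main theorem \cite[Theorem~A]{DPSV} reads
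\begin{equation}\label{eq:DPSV}
q^{\chi(\cO_{C^+})}\sum_{k\ge0}\chi\big(\FHilb^k_{T_n,p}(C^+;m_{\Sigma^-})\big)q^k
=q^{\chi(\cO_{C^-})}\prod_{i=1}^d\sum_{k\ge0}\chi\big(\SP^k_{y_i}(C^-)\big)q^k .
\end{equation}
Here $T_n$ is a curvilinear scheme of length $n$ at $p$, and $m_{\Sigma^-}$ is the multiplicity of $\Sigma^-$ in the total transform of $C$. The moduli spaces are punctual versions of those recalled below.

In \cite[\S1.4]{DPSV} the authors ask whether one can allow more singular surfaces, non-reduced curves, and arbitrary multiplicities along both exceptional curves. This paper removes these three restrictions, treats all flops of smooth projective threefolds, and replaces Euler numbers by finer invariants.

\subsection{Main results}

We work over $\C$. A \emph{curve} is a projective Cohen--Macaulay scheme of pure dimension one. It may be reducible or non-reduced. For a curve $C$, let $\SP^k(C)$ be the scheme of stable pairs on $C$, that is, of injections $\cO_C\to F$ into a pure one-dimensional sheaf with cokernel of length $k$.

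For a finite subscheme $T\subset C$, let $\FQuot^k_T(C;m)$ be the scheme of flags $I_1\subset I_2\subset\omega_C$ such that $I_2$ has colength $k$ and $I_2/I_1$ is an $\cO_T$-module of length $m$. When $C$ is Gorenstein, twisting by $\omega_C^{-1}$ identifies it with the flag Hilbert scheme $\FHilb^k_T(C;m)$ of \cite{DPSV}.

\begin{introthm}\label{thm:A}
Let $\pi\colon C'\to C$ be the blow-up of a curve along a finite subscheme $T$. Let $e$ be the length of $\pi^{-1}(T)$ and let $\delta=\chi(\cO_{C'})-\chi(\cO_C)$. Then $\FQuot^k_T(C;m)$ is empty for $m>e$, and for every $k$ there is an isomorphism of schemes
\[
\FQuot^k_T(C;e)\simeq\SP^{k-\delta}(C').
\]
If $C'$ is Gorenstein, the right-hand side is $\Hilb^{k-\delta}(C')$.
\end{introthm}

In the setting of \eqref{eq:DPSV}, the curve $C^-$ is such a blow-up and $e=m_{\Sigma^-}$. Thus Theorems~A and~B of \cite{DPSV} follow from isomorphisms of moduli spaces (Corollary~\ref{cor:DPSV}). Moreover, every reduced curve, of any embedding dimension, is a blow-up of a plane curve (Corollary~\ref{cor:plane}).

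Theorem~\ref{thm:A} concerns only the largest multiplicity $m$. To treat all multiplicities we use the pairs of Bryan and Steinberg \cite{BS}. For a morphism $f\colon Y\to X$ of projective varieties, let $\cT_f$ be the category of coherent sheaves $E$ of dimension at most one such that $f(\operatorname{Supp}E)$ is finite and $H^1(E)=0$. Equivalently, $Rf_*E$ is a zero-dimensional sheaf. An \emph{$f$-stable pair} is a sheaf $F$ of dimension at most one with a section $s$, such that
\[
\Hom(\cT_f,F)=0\qquad\text{and}\qquad\coker s\in\cT_f .
\]

Let $f$ be a projective crepant resolution of a normal projective Gorenstein threefold. The $f$-stable pairs with curve class $[F]=\beta$ and $\chi(F)=\ell$ form an algebraic space $f\text{-}\SP(Y;\beta,\ell)$ of finite type \cite[Theorem~1.1]{Pad}. Let $C\subset X$ be a curve with no component in the singular locus. We call a pair \emph{$C$-framed} if the scheme-theoretic support of $F$ agrees with $C$ over the smooth locus of $X$. These pairs form a constructible subset $f\text{-}\SP_C(Y;\beta,\ell)$. In the setting of \cite{DPSV} they are the framed pairs of that paper.

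Two crepant resolutions are related by a birational map $\phi\colon Y^+\dashrightarrow Y^-$ which is an isomorphism in codimension one. We write $\phi_*$ for the strict transform on rational numerical classes of divisors. We use the same symbol for the map on curve classes determined by $\phi_*D\cdot\phi_*\beta=D\cdot\beta$. Two spaces are \emph{piecewise isomorphic} if they have finite partitions into locally closed subvarieties that are isomorphic in pairs. They then have the same class in the Grothendieck ring $K_0(\Var)$. Put $\LL=[\mathbb A^1]$.

\begin{introthm}\label{thm:B}
Let $f^\pm\colon Y^\pm\to X$ be projective crepant resolutions of a normal projective Gorenstein threefold. For all $\beta$, $\ell$ and $C$ as above, one has in $K_0(\Var)[\LL^{-1}]$
\begin{align*}
[f^+\text{-}\SP(Y^+;\beta,\ell)]&=[f^-\text{-}\SP(Y^-;\phi_*\beta,\ell)],\\
[f^+\text{-}\SP_C(Y^+;\beta,\ell)]&=[f^-\text{-}\SP_C(Y^-;\phi_*\beta,\ell)].
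\end{align*}
In particular, the Hodge--Deligne polynomials and Euler numbers agree.

If $\phi$ is a composition of flops over $X$, each contracting disjoint $(-1,-1)$- or $(0,-2)$-curves, then in each line the two spaces are piecewise isomorphic.
\end{introthm}

These are the ordinary classes of the moduli spaces, with no vanishing cycle weights, and no Calabi--Yau condition is imposed. In the setting of \eqref{eq:DPSV}, the map $\phi_*$ sends $[C^+]+m[\Sigma^+]$ to $[C^-]+(m_{\Sigma^-}-m)[\Sigma^-]$. Identity \eqref{eq:DPSV} is the punctual form of the case $m=m_{\Sigma^-}$.

For pagoda flops both sides can be described on the curve alone. Let $f^\pm\colon Y^\pm\to X$ be the flop of a single $(-1,-1)$- or $(0,-2)$-curve. Let $W$ be any Weil divisor on $X$ whose strict transform $S^+\subset Y^+$ has degree one on that curve, and let $C\subset X$ be any curve. After trivializing $\cO_X(W)$ at the generic points of $C$, the sheaves $\cO_X(\pm W)$ map onto fractional ideals $\fa^\pm$ of $C$. Let $\Fl^\pm_C(\ell,j)$ be the variety of pairs of fractional ideals $(G,G_1)$ with
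\[
\cO_C\subset G,\qquad \fa^\pm G\subset G_1\subset (G:\fa^\mp),\qquad \chi(G)=\ell,\qquad\chi(G_1)=\ell\pm j .
\]

\begin{introthm}\label{thm:C}
If $f^+_*\beta=[C]$ and $j=S^+\cdot\beta$, then the four spaces
\[
\Fl^+_C(\ell,j),\quad f^+\text{-}\SP_C(Y^+;\beta,\ell),\quad f^-\text{-}\SP_C(Y^-;\phi_*\beta,\ell),\quad\Fl^-_C(\ell,j)
\]
are piecewise isomorphic.
\end{introthm}

The varieties $\Fl_C^\pm(\ell,j)$ need not be isomorphic, even in the setting of \cite{DPSV} (Example~\ref{ex:F}). The analogous comparison for a non-curvilinear $T$ can fail already for Euler numbers (Example~\ref{ex:78}).

\subsection{Strategy of the proof}

Theorem~\ref{thm:A} is a family version of a known fact of commutative algebra. If $J$ is the ideal of $T$, then $I/JI$ has the largest possible length exactly when $I$ is a module over the blow-up; see \cite{Lip,DMS}. We combine this with the duality of \cite[Appendix~B]{PT}.

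For Euler numbers, flop formulas have been obtained by wall-crossing in Hall algebras \cite{Toda,Cal,Mau,DPSV}. Together with \cite{BS}, they give the unframed Euler number identity of Theorem~\ref{thm:B} for a flop of Calabi--Yau threefolds. We use no wall-crossing. Instead we push pairs forward to the base of a flop. Van den Bergh's equivalence \cite{VdB} identifies the fibres of this map, on the two sides, with Grassmannians of two modules $H^\pm$ over the contraction algebra of Donovan and Wemyss \cite{DW}. We show that these modules are the cokernel and the kernel of one square matrix. This step rests on the link between flops and cluster tilting developed in \cite{Wem}.

The main new step is Proposition~\ref{prop:main}, which compares the two Grassmannians. A Fourier transform in the matrix reduces the comparison to smaller instances of the same problem. The device of subtracting two level sets of a fibrewise linear function comes from motivic dimensional reduction \cite{BBS} and is close to the argument of \cite{Bor}. Fourier transforms of quiver Grassmannians appear in, for example, \cite{KQ}.

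\subsection{An open question}

We do not know whether $\LL$ has to be inverted in the first part of Theorem~\ref{thm:B}, for instance for the flop of a $(1,-3)$-curve. Remark~\ref{rem:LL} shows that stable birational invariants cannot detect a difference in that case.

\subsection{Outline}

Theorem~\ref{thm:A} is proved in \S\ref{sec:blowup}. In \S\ref{sec:setup} we construct the modules $H^\pm$, and in \S\ref{sec:grass} we compare their Grassmannians. Section~\ref{sec:pairs} relates these Grassmannians to $f$-stable pairs, and \S\ref{sec:flop} proves Theorem~\ref{thm:B}. Theorem~\ref{thm:C} and the examples are in \S\ref{sec:examples}.

\section{Flag Hilbert schemes and blow-ups}\label{sec:blowup}

In this section we use the notation of Theorem~\ref{thm:A}, and $J$ is the ideal of $T$. The map $\pi$ is finite and $C'$ is a curve. We regard $\cO_{C'}$ as a sheaf of algebras on $C$.

On an affine neighbourhood of $T$, let $a$ be a general linear combination of generators of $J$. It generates the invertible ideal $J\cO_{C'}$ at the finitely many points of $\pi^{-1}(T)$. After shrinking the neighbourhood, $a$ is a unit away from $T$. So $a$ defines an effective Cartier divisor $D\subset C$ with $\cO_C(-D)\subset J$, and near $T$ we have
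\begin{equation}\label{eq:blowup}
\cO_{C'}=\cO_C[J/a]\subset\cO_C[1/a].
\end{equation}
Since $\cO_{C'}/\cO_C$ has finite length, $D$ and $\pi^{-1}(D)$ have the same length $e$. By Serre duality, $\omega_C/\omega_C(-D)$ also has length $e$. Finite duality identifies $\omega_{C'}$ with $\sHom(\cO_{C'},\omega_C)$, which is the largest subsheaf of $\omega_C$ stable under $\cO_{C'}$. Its colength is $\chi(\omega_C)-\chi(\omega_{C'})=\delta$.

\begin{lemma}\label{lem:ulrich}
Let $B$ be a scheme of finite type, and put $\omega=\omega_C\boxtimes\cO_B$ and $\omega'=\omega_{C'}\boxtimes\cO_B$. Let $I\subset\omega$ have a quotient that is finite and flat of degree $k$ over $B$.
\begin{enumerate}
\item The sheaf $I/I(-D)$ is finite and flat of degree $e$.
\item One has $JI=I(-D)$ if and only if $I$ is an $\cO_{C'}$-submodule of $\omega'$. In that case $\omega'/I$ is flat of degree $k-\delta$.
\end{enumerate}
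\end{lemma}

\begin{proof}
The sheaf $\omega/I(-D)$ is an extension of $\omega/\omega(-D)$ by $(\omega/I)(-D)$, so it is flat of degree $e+k$. It surjects onto the flat sheaf $\omega/I$ with kernel $I/I(-D)$. This gives (1).

By \eqref{eq:blowup}, the equality $JI=aI$ says that $I$ is stable under $\cO_{C'}$. Since $B$ is flat over $\C$, the largest stable subsheaf of $\omega$ is $\omega'$. Finally, $\omega'/I$ is the kernel of the surjection of flat sheaves $\omega/I\to\omega/\omega'$.
\end{proof}

\begin{lemma}\label{lem:dual}
For any curve $C'$ one has $\SP^j(C')\simeq\Quot^j(\omega_{C'})$.
\end{lemma}

\begin{proof}
A pure one-dimensional sheaf $F$ on $C'$ satisfies $\mathcal Ext^i(F,\omega_{C'})=0$ for $i>0$, and it is isomorphic to its double $\omega_{C'}$-dual. By \cite[Theorem~1.10]{AK}, this vanishing implies that the dual of a flat family of such sheaves is flat and commutes with base change. So duality is an involution on flat families. It exchanges maps $\cO_{C'}\to F$ and maps $\sHom(F,\omega_{C'})\to\omega_{C'}$ that are fibrewise injective with cokernel of length $j$.
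\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $I_1\subset I_2$ be a $B$-point of $\FQuot^k_T(C;m)$. Then
\[
I_2(-D)\subset JI_2\subset I_1\subset I_2 .
\]
Hence $I_2/I_2(-D)\to I_2/I_1$ is a surjection of finite flat sheaves of degrees $e$ and $m$. It follows that $m\le e$, and that $m=e$ forces $I_1=JI_2=I_2(-D)$. Conversely, if $JI_2=I_2(-D)$, then $I_2(-D)\subset I_2$ is a $B$-point with $m=e$.

By Lemma~\ref{lem:ulrich}(2), the functor $\FQuot^k_T(C;e)$ is therefore $\Quot^{k-\delta}(\omega_{C'})$. Now apply Lemma~\ref{lem:dual}. If $\omega_{C'}$ is invertible, this Quot scheme is the Hilbert scheme.
\end{proof}

\begin{remark}\label{rem:punctual}
The cokernel of the resulting stable pair is dual to $\omega_{C'}/I_2$. It is therefore supported on $\pi^{-1}(T)$ if and only if $\omega_C/I_1$ is supported on $T$. So the isomorphism restricts to the punctual loci.
\end{remark}

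\begin{corollary}\label{cor:plane}
For every reduced curve $C'$ there are a curve $C\subset\PP^2$, a finite subscheme $T\subset C$ and integers $e,\delta$ such that $\SP^k(C')\simeq\FHilb^{k+\delta}_T(C;e)$ for all $k$.
\end{corollary}

\begin{proof}
A general projection maps $C'$ finitely and birationally onto a plane curve $C$. Choose an invertible ideal $J\subset\cO_{C'}$ contained in the conductor. Then $J$ is also an ideal of $\cO_C$. Locally on $C$ it has the form $a\cO_{C'}$, so its blow-up is given by $\cO_C[J/a]=\cO_{C'}$. Apply Theorem~\ref{thm:A}.
\end{proof}

\section{Geometric setup}\label{sec:setup}

The aim of this section is to attach to a one-dimensional sheaf on the base of a flop two modules over the contraction algebra, and to relate them.

\subsection{Tilting bundles}\label{subsec:tilting}

A \emph{flopping contraction} is a birational morphism $g\colon Y\to Z$ of normal projective threefolds with the following properties: $Y$ is smooth, the exceptional locus is one-dimensional, and the contracted curves are numerically proportional and $K_Y$-trivial. Then $Z$ has isolated Gorenstein terminal singularities and $Rg_*\cO_Y=\cO_Z$. The flop of $g$ is again a flopping contraction \cite{Kol}.

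Let $\mathscr C$ be the category of coherent sheaves $E$ on $Y$ with $Rg_*E=0$. Let $\mathsf{Per}$ be the abelian category ${}^0\mathrm{Per}(Y/Z)$ of \cite[\S3.1]{VdB}. Its objects are the complexes $E$ with cohomology in degrees $-1$ and $0$ such that
\[
R^1g_*\cH^0(E)=0,\qquad g_*\cH^{-1}(E)=0,\qquad \Hom(\mathscr C,\cH^{-1}(E))=0 .
\]
The objects of $\mathsf{Per}$ killed by $Rg_*$ are those of $\mathscr C$, by \cite[Lemma~3.1.1]{VdB}.

Call a vector bundle $\cV=\cO_Y\oplus\cV_0$ \emph{admissible} if $\cV^\vee$ is $g$-generated, $\det\cV^\vee$ is $g$-ample and $R^1g_*\cV=0$. Put $N=g_*\cV$ and $\cA=\mathcal End(N)$. We use the following results of Van den Bergh \cite[3.2.7--3.2.11, 3.3.1, 3.3.2, 3.5.5]{VdB}.
\begin{itemize}
\item[(V1)] Admissible bundles exist. The functor $\Psi=Rg_*(\cV^\vee\otimes-)$ is an equivalence from $\mathsf{Per}$ to the category of coherent right $\cA$-modules.
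\item[(V2)] The sheaves $N$ and $\cA$ are Cohen--Macaulay, and $\cA$ locally has finite global dimension.
\item[(V3)] Let $R=\widehat\cO_{Z,z}$ at a singular point $z$. The determinants of the distinct non-free indecomposable summands of $N_R$ form a basis of the class group $\operatorname{Cl}(R)\simeq\operatorname{Pic}(Y_R)$, which is free abelian.
\end{itemize}

For a coherent sheaf $G$ on $Z$, let $\sHom_0(N,G)\subset\sHom(N,G)$ be the subsheaf of maps that locally factor through a free sheaf. The quotient is supported at the singular points. Set
\[
H(G)=\Gamma\big(\sHom(N,G)/\sHom_0(N,G)\big),\qquad A=H(N).
\]
Then $A$ is a finite-dimensional algebra, and $H(G)$ is a finite-dimensional right $A$-module. Up to Morita equivalence, $A$ is the product of the contraction algebras at the singular points.

Now let $g^\pm\colon Y^\pm\to Z$ be a flop, with birational map $\phi$, and let $\cV^+$ be admissible. Choose an exact sequence
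\begin{equation}\label{eq:syz}
0\to\Omega\to\cP\to N^+\to0
\end{equation}
with $\cP$ a vector bundle on $Z$. Put $N^-=\cO_Z\oplus\Omega$, and let $\cV^-$ be the reflexive hull of $(g^-)^*N^-$.

\begin{lemma}\label{lem:flopbundle}
The sheaf $\cV^-$ is an admissible bundle with $g^-_*\cV^-=N^-$, and
\[
\rk\cV^-=1+\rk\cP-\rk\cV^+,\qquad c_1(\cV^-)=(g^-)^*c_1(\cP)-\phi_*c_1(\cV^+).
\]
For every coherent sheaf $G$ on $Z$,
\[
\chi(\sHom_0(N^-,G))=\chi(G)+\chi(\cP^\vee\otimes G)-\chi(\sHom(N^+,G)).
\]
\end{lemma}

\begin{proof}
The maps $g^\pm$ are isomorphisms in codimension one, so they identify the categories of reflexive sheaves. With \eqref{eq:syz} this gives the pushforward, the rank and the first Chern class.

Admissibility can be tested over the complete local rings $R$ of the singular points. Write $R=\C[[x_0,\dots,x_3]]/(x_0^2+b)$ with $b\in\C[[x_1,x_2,x_3]]$, and let $\iota$ be the involution $x_0\mapsto-x_0$. By \cite[Theorem~2.4]{Kol}, there is an isomorphism $Y^-_R\simeq Y^+_R$ under which $g^-=\iota\circ g^+$.

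A maximal Cohen--Macaulay $R$-module $M$ is free over $\C[[x_1,x_2,x_3]]$, and $x_0$ acts on it by a matrix $\theta$ with $\theta^2=-b$. The matrix factorization $(x_0-\theta,x_0+\theta)$ shows that $\iota^*M$ is a syzygy of $M$. Hence $N^-_R$ and $\iota^*N^+_R$ agree up to free summands. So $\cV^-_R$ and $\cV^+_R$ agree up to trivial summands, and $\cV^-$ is admissible.

Since $\mathcal Ext^1(N^+,\cO_Z)=0$, every local map $\Omega\to\cO_Z$ extends to $\cP$. Therefore $\sHom_0(\Omega,G)$ is the image of $\sHom(\cP,G)$, which gives the last formula.
\end{proof}

Passing to syzygies gives an isomorphism of the algebras $A$ on the two sides. We use it to regard both $H^+(G)$ and $H^-(G)$ as modules over one algebra $A$.

\subsection{Balanced pairs}

\begin{definition}
A pair $(H,H')$ of modules over a finite-dimensional algebra $A$ is \emph{balanced} if there is an exact sequence
\[
0\to H'\to P\to P\to H\to0
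\]
with $P$ finitely generated and projective. We say that $A$ has \emph{property} (S) if $A$ is a symmetric algebra and $(H',H)$ is balanced whenever $(H,H')$ is.
\end{definition}

\begin{proposition}\label{prop:balanced}
The algebra $A$ of a flop has property {\rm(S)}. For every sheaf $G$ on $Z$ of dimension at most one, the pair $(H^+(G),H^-(G))$ is balanced.
\end{proposition}

\begin{proof}
Both claims can be checked at one singular point, with complete local ring $R$. Write $N$ for $N^+_R$, and let $\mathsf D$ be the singularity category of $R$. By \cite{Buch}, $\mathsf D$ is the stable category of maximal Cohen--Macaulay modules. Moreover, for such a module $M$ and any finitely generated module $G$, the space $\Hom_{\mathsf D}(M,G)$ is $\Hom_R(M,G)$ modulo the maps factoring through free modules. Thus, with $\mathsf H=\Hom_{\mathsf D}(N,-)$, the local factors of our objects are
\[
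A=\End_{\mathsf D}(N),\qquad H^+(G)=\mathsf H(G),\qquad H^-(G)=\mathsf H(G[1]).
\]

Since $R$ is a hypersurface, $[2]\simeq\mathrm{id}$ on $\mathsf D$ \cite{Eis}. Since it is an isolated Gorenstein singularity of dimension three, $\Hom_{\mathsf D}(M,M')$ is functorially dual to $\Hom_{\mathsf D}(M',M[2])$ \cite{Aus}. Hence $A$ is symmetric.

By (V2) and \cite[Theorem~5.2.1]{Iya}, the module $N$ is cluster tilting. In particular $\Ext^1_R(N,N)=0$, and every $M\in\mathsf D$ lies in a triangle
\[
Q_1\to Q_0\to M\to Q_1[1],\qquad Q_0,Q_1\in\add N .
\]
As $\mathsf H(N[\pm1])=0$, any such triangle gives an exact sequence
\begin{equation}\label{eq:four}
0\to\mathsf H(M[1])\to\mathsf H(Q_1)\to\mathsf H(Q_0)\to\mathsf H(M)\to0 .
\end{equation}

The determinant defines a homomorphism $c\colon K_0(\mathsf D)\to\operatorname{Cl}(R)$. If $c(M)=0$, then $Q_1\simeq Q_0$ in $\mathsf D$ by (V3). So the pair $(\mathsf H(M),\mathsf H(M[1]))$ is balanced. This applies to $M=G$, whose support has codimension at least two.

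Conversely, $\mathsf H$ is an equivalence from $\add N\subset\mathsf D$ to the finitely generated projective $A$-modules. So every endomorphism of such a module comes from an endomorphism of an object of $\add N$, whose cone $M$ has $c(M)=0$. By \eqref{eq:four}, the balanced pairs are therefore exactly the pairs $(\mathsf H(M),\mathsf H(M[1]))$ with $c(M)=0$. Replacing $M$ by $M[1]$ exchanges the two entries. This proves (S).
\end{proof}

\section{Grassmannians of balanced pairs}\label{sec:grass}

In this section $A$ is a finite-dimensional algebra, and all schemes carry their reduced structure. A \emph{family} over a variety $B$ is a vector bundle $\cH$ with a right $A$-action. We write $\Quot^d(\cH)$ and $\Sub^d(\cH)$ for the projective $B$-varieties of quotient modules and of submodules of $\C$-dimension $d$. They are empty for $d<0$. A pair of families is \emph{balanced} if it is balanced at every closed point.

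\begin{lemma}\label{lem:pointwise}
If two families are isomorphic at every closed point, then they are isomorphic on each piece of a finite partition of $B$.
\end{lemma}

\begin{proof}
The sheaf of $A$-linear maps between them is the kernel of a map of vector bundles. On an affine open set where this map has constant rank, the kernel commutes with base change. So an isomorphism at one point extends to a section, which is invertible nearby. Conclude by noetherian induction.
\end{proof}

\begin{lemma}\label{lem:matrix}
Let $(\cH,\cH')$ be a balanced pair of families. On each piece of a finite partition of $B$, there are an integer $r$ and an endomorphism $\alpha$ of $A^r\otimes\cO_B$ with cokernel $\cH$ and kernel $\cH'$.
\end{lemma}

\begin{proof}
By noetherian induction we may shrink $B$ freely. We may assume that $B$ is affine and that the tops of the modules $\cH_b$ form a constant family. Lifting generators gives a map $P_0\otimes\cO_B\to\cH$ which is a projective cover at every point. Repeating this for its kernel gives a map $\psi\colon P_1\otimes\cO_B\to P_0\otimes\cO_B$ which is a minimal presentation at every point.

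Any projective presentation of $\cH_b$ is the direct sum of $\psi_b$, an identity map, and a map $P_2\to0$. Apply this to the presentation that makes $(\cH_b,\cH'_b)$ balanced. The Krull--Schmidt theorem gives $P_0\simeq P_1\oplus P_2$ and shows that $P_2$ does not depend on $b$.

Fix such an isomorphism and put $\alpha=(\psi,0)\in\End(P_0\otimes\cO_B)$. Then $\coker\alpha=\cH$, and $\ker\alpha_b\simeq\cH'_b$ for every $b$. Add an identity map to make $P_0$ free, and apply Lemma~\ref{lem:pointwise}.
\end{proof}

\begin{proposition}\label{prop:main}
Suppose that $A$ has property {\rm(S)}. For every balanced pair of families $(\cH,\cH')$ and every $d$,
\[
[\Quot^d(\cH)]=[\Sub^d(\cH')]\qquad\text{in }K_0(\Var)[\LL^{-1}].
\]
\end{proposition}

\begin{proof}
We use induction on $d$, for all bases and all families at once. The case $d\le0$ is clear, so let $d>0$. By Lemma~\ref{lem:matrix} we may assume that $\cH=\coker\alpha$ and $\cH'=\ker\alpha$ for a morphism $\alpha\colon B\to V$, where $V=\End_A(P)$ and $P=A^r$.

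Let $\lambda$ be a symmetrizing form on $A$, and put $t=\lambda\circ\mathrm{tr}\colon V\to\C$. Then $t(\xi\eta)=t(\eta\xi)$. For every module $L$, the pairing
\begin{equation}\label{eq:pairing}
\Hom_A(L,P)\times\Hom_A(P,L)\to\C,\qquad (v,u)\mapsto t(vu),
\end{equation}
is perfect, and both spaces have dimension $r\dim L$. Indeed, for $r=1$ this says that composition with $\lambda$ identifies $\Hom_A(L,A)$ with the dual space of $L$.

Let $K$ range over submodules of $P$ of codimension $d$, and $L$ over submodules of dimension $d$. Define
\begin{align*}
\cX^+&=\{(b,K,\xi)\in B\times\Quot^d(P)\times V:\ K\subset\ker\xi\},\\
\cX^-&=\{(b,L,\xi)\in B\times\Sub^d(P)\times V:\ \im\xi\subset L\}.
\end{align*}
Forgetting $\xi$ makes each of them a vector bundle of rank $rd$. Both carry the fibrewise linear function $\sigma=t(\xi\alpha_b)$. We compute
\[
\Delta^\pm=[\cX^\pm\cap\{\sigma=0\}]-[\cX^\pm\cap\{\sigma=1\}]
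\]
in two ways.

\emph{Forgetting $\xi$.} Over the locus where the linear form $\sigma$ is nonzero, its two level sets are Zariski locally trivial affine bundles of the same rank, and they cancel. So only the locus where $\sigma$ vanishes identically contributes.

On $\cX^+$, write $\xi=vu$ with $u\colon P\to P/K$ the projection. By \eqref{eq:pairing}, $t(vu\alpha_b)$ vanishes for all $v$ if and only if $u\alpha_b=0$, that is, $\im\alpha_b\subset K$. On $\cX^-$, write $\xi=vu$ with $v\colon L\to P$ the inclusion. Then $\sigma=t(\alpha_bvu)$ vanishes for all $u$ if and only if $L\subset\ker\alpha_b$. Therefore
\[
\Delta^+=\LL^{rd}[\Quot^d(\cH)],\qquad\Delta^-=\LL^{rd}[\Sub^d(\cH')].
\]

\emph{Forgetting $K$ and $L$.} Let $B_{j,c}\subset B\times V$ be the locally closed set where $\xi$ has rank $j$ over $\C$ and $\sigma=c$, with $c\in\{0,1\}$. On it, $\ker\xi$ and $\coker\xi$ are families. The inverse images of $B_{j,c}$ in $\cX^+$ and $\cX^-$ are
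\[
\Quot^{d-j}(\ker\xi)\qquad\text{and}\qquad\Sub^{d-j}(\coker\xi).
\]
The pair $(\coker\xi,\ker\xi)$ is balanced by definition, so $(\ker\xi,\coker\xi)$ is balanced by (S). For $j>0$ the two inverse images thus have the same class, by induction. For $j=0$ we have $\xi=0$ and $\sigma=0$.

Comparing the two computations gives
\[
\LL^{rd}\big([\Quot^d(\cH)]-[\Sub^d(\cH')]\big)=[B]\,\big([\Quot^d(P)]-[\Sub^d(P)]\big).
\]
This holds in particular when $B$ is a point and $\alpha$ is the identity of $P$. In that case the left-hand side vanishes, because $d>0$. Hence $[\Quot^d(P)]=[\Sub^d(P)]$. So the right-hand side vanishes for every $B$, which completes the induction.
\end{proof}

\begin{proposition}\label{prop:uniserial}
Suppose that $A$ is a product of matrix algebras over rings $\C[w]/(w^n)$. For every balanced pair of families, $\Quot^d(\cH)$ and $\Sub^d(\cH')$ are piecewise isomorphic.
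\end{proposition}

\begin{proof}
By the Smith normal form, the kernel and cokernel of an endomorphism of a projective $A$-module are isomorphic. Transposition of matrices makes the dual space of a right module into a right module, and every module is isomorphic to its dual. By Lemma~\ref{lem:pointwise}, $\cH^\vee\simeq\cH'$ on the pieces of a partition. Finally, $\Quot^d(\cH)\simeq\Sub^d(\cH^\vee)$.
\end{proof}

\section{$f$-stable pairs}\label{sec:pairs}

In this section $f\colon Y\to X$ is a crepant resolution as in Theorem~\ref{thm:B}. We assume that it factors as $f=h\circ g$, with $g\colon Y\to Z$ a flopping contraction, and we fix an admissible bundle $\cV$. The map $h$ may be the identity. We describe $f$-stable pairs in terms of $h$-stable pairs on $Z$ and $A$-modules.

\subsection{Lifts}

\begin{definition}
Let $G$ be a sheaf on $Z$ which is pure of dimension one or zero. A \emph{lift} of $G$ is a coherent sheaf $F$ on $Y$ with $\Hom(\mathscr C,F)=0$, together with an isomorphism $Rg_*F\simeq G$.
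\end{definition}

Here ``or zero'' allows the sheaf $G=0$; we never consider lifts of nonzero sheaves of finite length.

\begin{lemma}\label{lem:transitive}
A pair $(F,s)$ on $Y$ is $f$-stable if and only if the pair $(G,s)$, with $G=g_*F$, is $h$-stable and $F$ is a lift of $G$.
\end{lemma}

\begin{proof}
Both conditions imply that $F$ has dimension at most one. Also, an $h$-stable pair has no nonzero subsheaf of finite length. For a sheaf $E$ on $Y$ of dimension at most one, the Leray spectral sequence gives
\begin{equation}\label{eq:leray}
E\in\cT_f\iff R^1g_*E=0\ \text{ and }\ g_*E\in\cT_h .
\end{equation}
Next, if $E'\in\cT_h$ then $g^*E'\in\cT_f$. Indeed, the cohomology sheaves of $Lg^*E'$ have dimension at most one and lie in non-positive degrees. So $H^1(g^*E')=H^1(Lg^*E')=H^1(E')=0$.

By adjunction, $\Hom(\cT_f,F)=0$ now implies both $\Hom(\cT_h,G)=0$ and $\Hom(\mathscr C,F)=0$. Conversely, assume these two conditions. As $\cT_f$ is closed under quotients, it suffices to show that a subsheaf $E\subset F$ in $\cT_f$ is zero. The subsheaf $g_*E\subset G$ lies in $\cT_h$, so it vanishes. Then $E\in\mathscr C$, and so $E=0$.

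It remains to compare $Q=\coker(\cO_Y\to F)$ with $Q'=\coker(\cO_Z\to G)$. The image of $s$ is a quotient of $\cO_Y$, so its $R^1g_*$ vanishes. Hence $R^1g_*F=R^1g_*Q$, and the map $Q'\to g_*Q$ is surjective. Its kernel has finite length. By \eqref{eq:leray}, $Q\in\cT_f$ if and only if $R^1g_*F=0$ and $Q'\in\cT_h$.
\end{proof}

\begin{lemma}\label{lem:lifts}
The functor $\Psi$ induces a bijection between isomorphism classes of lifts of $G$ and $\cA$-modules $M$ with
\[
\sHom_0(N,G)\subset M\subset\sHom(N,G).
\]
Lifts therefore correspond to quotients of the $A$-module $H(G)$.
\end{lemma}

\begin{proof}
Let $\epsilon\in\cA$ be the projection onto the summand $\cO_Z$ of $N$. Then $\Psi(E)\epsilon=Rg_*E$. So the modules killed by $\epsilon$ correspond to $\mathscr C$, and they have finite length. A lift $F$ lies in $\mathsf{Per}$. The module $M=\Psi(F)$ satisfies $M\epsilon=G$ and has no nonzero submodule killed by $\epsilon$.

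Conversely, let $M=\Psi(E)$ have these two properties. The subobject $\cH^{-1}(E)[1]\subset E$ is supported on the exceptional locus, so it corresponds to a submodule $M'$ of finite length. Then $M'\epsilon\subset G$ vanishes by purity, and so $M'=0$. Thus $E$ is a sheaf, and it is a lift.

For such an $M$, multiplication gives an $\cA$-linear map
\[
M\to\sHom(\cA\epsilon,M\epsilon)=\sHom(N,G).
\]
It is the identity on $M\epsilon=G$. Its kernel is therefore killed by $\epsilon$, hence zero. Its image contains the submodule generated by $G$, which is $\sHom_0(N,G)$. Finally, every module between $\sHom_0(N,G)$ and $\sHom(N,G)$ has $\epsilon$-part $G$ and no nonzero submodule of finite length.
\end{proof}

\subsection{Moduli spaces}

We use the standard fact that, in characteristic zero, a morphism of algebraic spaces of finite type that is bijective on closed points is a piecewise isomorphism.

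Let $\mathfrak P$ be the algebraic stack, locally of finite type, of coherent sheaves on $Z$ with a section. For an $f$-stable pair, both $Rg_*F$ and $\Psi(F)$ are sheaves. So for a flat family of such pairs, these pushforwards are flat and commute with base change. In particular we obtain a morphism
\[
\rho\colon f\text{-}\SP(Y;\beta,\ell)\to\mathfrak P,\qquad (F,s)\mapsto(g_*F,s).
\]

\begin{proposition}\label{prop:moduli}
Consider a constructible set of finite type in $\mathfrak P$ consisting of $h$-stable pairs $(G,s)$ with $[G]=g_*\beta$ and $\chi(G)=\ell$. It has a finite partition into varieties $B$ with the following properties.
\begin{enumerate}
\item The modules $H(G)$ form a family $\cH$ over $B$.
\item The number
\[
d=\chi(\sHom(N,G))-\ell\rk\cV+c_1(\cV)\cdot\beta
\]
is constant on $B$.
\item The space $\rho^{-1}(B)$ is piecewise isomorphic to $\Quot^d(\cH)$.
\end{enumerate}
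These properties persist when the partition is refined.
\end{proposition}

\begin{proof}
If $\gamma$ is an automorphism of an $h$-stable pair, then $\gamma-1$ factors through a map $\coker s\to G$, which must vanish. So the stabilizers are trivial. The set can thus be partitioned into algebraic spaces, and then into varieties carrying a universal pair.

By generic flatness, we may refine the partition so that $\sHom(N,G)$, the subsheaf $\sHom_0(N,G)$ and their quotient are flat over $B$ and commute with base change. This gives (1) and (2).

By Lemmas~\ref{lem:transitive} and~\ref{lem:lifts}, the $f$-stable pairs over a given $(G,s)$ correspond to the quotients $\sHom(N,G)/\Psi(F)$ of $H(G)$. Each of them has $\chi(F)=\ell$ and $g_*[F]=g_*\beta$. By Riemann--Roch,
\[
\chi(\Psi(F))=\ell\rk\cV-c_1(\cV)\cdot[F].
\]
The rational numerical classes of divisors on $Y$ are spanned by $c_1(\cV)$ and pullbacks from $Z$. Hence $[F]=\beta$ if and only if the quotient has dimension $d$.

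On the reduced space $\rho^{-1}(B)$, the cokernel of the universal map $\Psi(F)\to\sHom(N,G)$ is a quotient of the pullback of $\cH$. All its fibres have dimension $d$, so it is locally free. It defines a morphism to $\Quot^d(\cH)$, which we have just seen is bijective on closed points. This proves (3).
\end{proof}

\section{The flop identity}\label{sec:flop}

We now combine the three preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The two resolutions are connected by finitely many flops over $X$, and the intermediate threefolds are smooth and projective \cite[Theorems~6.15 and~6.38]{KM}. We may therefore assume that $f^\pm=h\circ g^\pm$, where $g^\pm\colon Y^\pm\to Z$ is a flop. Choose $\cV^\pm$ as in Lemma~\ref{lem:flopbundle}. Note that $g^-_*\phi_*\beta=g^+_*\beta$.

Take the union of the images in $\mathfrak P$ of the two moduli spaces. In the framed case, take the images of the two framed loci. Framing is a condition over the smooth locus of $X$, so it depends only on $(G,s)$. Hence in either case our spaces are the full inverse images of this union.

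Choose a partition of the union to which Proposition~\ref{prop:moduli} applies on both sides. Over one piece $B$, our spaces are piecewise isomorphic to
\[
\Quot^{d^+}(\cH^+)\qquad\text{and}\qquad\Quot^{d^-}(\cH^-)=\Sub^{d'}(\cH^-),
\]
where
\[
d'=\rk\cH^--d^-=\ell\rk\cV^--c_1(\cV^-)\cdot\phi_*\beta-\chi(\sHom_0(N^-,G)).
\]
By Riemann--Roch, $\chi(\cP^\vee\otimes G)=\ell\rk\cP-c_1(\cP)\cdot[G]$. Substituting this and the three formulas of Lemma~\ref{lem:flopbundle} gives
\[
d'=\chi(\sHom(N^+,G))-\ell\rk\cV^++c_1(\cV^+)\cdot\beta=d^+ .
\]
By Proposition~\ref{prop:balanced}, the algebra $A$ has property (S) and the pair $(\cH^+,\cH^-)$ is balanced. Proposition~\ref{prop:main} now gives equal classes over $B$. Summing over the pieces proves the first assertion.

Suppose that the contracted curves are disjoint $(-1,-1)$- or $(0,-2)$-curves. By \cite[\S5]{Reid}, each singular point of $Z$ then has complete local ring
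\begin{equation}\label{eq:pagoda}
R=\C[[x,y,z,w]]/(xy-z^2+w^{2n}),\qquad n\ge1 .
\end{equation}
The two small resolutions are the blow-ups of $I=(x,z-w^n)$ and of $I^{-1}$. Each lies in $\PP^1_R$, and $\cO\oplus\cO(-1)$ is an admissible bundle on it. By (V3), the module $N_R$ is a sum of copies of $R$ and of one of $I^{\pm1}$. So the corresponding factor of $A$ is a matrix algebra over
\[
R/II^{-1}=R/(x,y,z,w^n)=\C[w]/(w^n).
\]
Using Proposition~\ref{prop:uniserial} in place of Proposition~\ref{prop:main} proves the second assertion.
\end{proof}

\begin{remark}\label{rem:LL}
If a single irreducible curve is flopped, then $A$ has only one simple module. The variety of flags $U\subset U'\subset\cH_b$ with $U'/U$ simple is then piecewise a projective bundle, with non-empty fibres, over each of two consecutive Grassmannians. So every non-empty Grassmannian of $\cH$ has class $[B]$ modulo $\LL$. Since $\rk\cH^+=\rk\cH^-$, the two sides of Theorem~\ref{thm:B} also agree in $K_0(\Var)/(\LL)$. Their difference is thus invisible to the stable birational invariants of \cite{LL}.
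\end{remark}

\section{Pagoda flops and examples}\label{sec:examples}

In this section $f^\pm\colon Y^\pm\to X$ is the flop of one curve $\Sigma^\pm$, with local model \eqref{eq:pagoda}. The divisor $W$ is as in Theorem~\ref{thm:C}, and $S^\pm$ are its strict transforms, so that $S^\pm\cdot\Sigma^\pm=\pm1$.

\subsection{Moduli spaces on the curve}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The two middle spaces are piecewise isomorphic by Theorem~\ref{thm:B}. For the outer ones, apply \S\ref{sec:pairs} with $h=\mathrm{id}$ and the admissible bundles $\cO\oplus\cO(\mp S^\pm)$. Then $N^\pm=\cO_X\oplus\cO_X(\mp W)$.

The $C$-framed pairs are those whose pushforward is a stable pair on $C$, that is, a fractional ideal $G\supset\cO_C$. For such $G$,
\[
\sHom_0(N^\pm,G)=G\oplus\fa^\pm G,\qquad\sHom(N^\pm,G)=G\oplus(G:\fa^\mp).
\]
The algebra $A$ is a quotient of $\cO_X$. Hence the modules of Lemma~\ref{lem:lifts} are the sums $G\oplus G_1$ with $\fa^\pm G\subset G_1\subset(G:\fa^\mp)$. Here $G_1=f^\pm_*F(\pm S^\pm)$, so $\chi(G_1)=\ell\pm S^\pm\cdot[F]$. Since $S^-\cdot\phi_*\beta=S^+\cdot\beta=j$, the Grassmannians of Proposition~\ref{prop:moduli} together map bijectively onto $\Fl^\pm_C(\ell,j)$.
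\end{proof}

\begin{corollary}\label{cor:DPSV}
In the setting of \eqref{eq:DPSV} there are isomorphisms of schemes
\[
\FHilb^k_{T_n}(C^+;m_{\Sigma^-})\simeq\SP^{k-\delta}(C^-),\qquad\delta=\chi(\cO_{C^-})-\chi(\cO_{C^+}),
\]
which preserve the punctual loci. In particular, \eqref{eq:DPSV} holds with Euler numbers replaced by classes in $K_0(\Var)$.
\end{corollary}

\begin{proof}
The line bundle $\cO(\pm S^\pm)$ is $f^\pm$-very ample and is generated by $\cO_X(\pm W)$. So $C^\pm$ is the blow-up of $C$ along $\fa^\pm$. Since $C^+\simeq C$, the ideal $\fa^+$ is invertible. Hence $C^-$ is also the blow-up of
\[
J=\fa^+\fa^-=(x,y,z,w^n)\cO_C .
\]
The scheme $T_n$ is the intersection of $S^+$ with the thickening of $\Sigma^+$ cut out by $(x,y,z,w^n)$; see \cite[\S2.4, \S8.1]{DPSV}. So $J$ is the ideal of $T_n\cap C^+$.

The length $e$ of Theorem~\ref{thm:A} is
\[
e=-\deg(J\cO_{C^-})=S^-\cdot C^--S^+\cdot C^+ .
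\]
By \cite[\S7.1]{DPSV}, one has $\phi_*[C^+]=[C^-]+m_{\Sigma^-}[\Sigma^-]$. Intersecting with $S^-$ gives $e=m_{\Sigma^-}$. Now apply Theorem~\ref{thm:A} and Remark~\ref{rem:punctual}, and decompose a pair according to the points $y_i$ in the support of its cokernel.
\end{proof}

\subsection{Two examples}

Stay in the setting of \eqref{eq:DPSV}. After twisting $G_1$ by the invertible ideal $(\fa^+)^{\mp1}$, Theorem~\ref{thm:C} compares the flags
\begin{equation}\label{eq:flags}
G\subset G_1\subset(G:J)\qquad\text{and}\qquad JG\subset G_1\subset G .
\end{equation}
In both, $G\supset\cO_C$ has colength $k$ over $\cO_C$, meaning that $G/\cO_C$ has length $k$, and $G_1$ differs from $G$ in length $m$. Passing to the dual ideal $I=(\cO_C:G)$, the two varieties parametrize length $m$ quotients of $I/JI$ and of $G/JG$ respectively, as $I$ ranges over $\Hilb^k(C)$. Let $\fm$ be the maximal ideal of $p$ in the surface $W$.

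\begin{example}\label{ex:F}
Let $C$ have positive geometric genus and a single singular point $p$, of multiplicity at least $3$. Take $k=2$ and $m=1$. Each of the two varieties has three irreducible components, all of them surfaces. They lie over the loci of $\Hilb^2(C)$ where the subscheme has length $0$, $1$ or $2$ at $p$. The first two are birational to $\mathrm{Sym}^2C$ and $C\times\PP^1$, so they are not rational. The third is a $\PP^1$-bundle over the line of ideals $I=(l)+\fm^2$, with $l$ a linear form.

The equation of $C$ lies in $\fm^3\subset\fm I$. So the spaces $I/\fm I$ form the bundle $\cO(-1)\oplus\cO(2)$ on this line.

The module $G$ is not cyclic, and $G/\cO_C$ is the cyclic module dual to $\cO_C/I$. The socles of the rings $\cO_C/I$ form the bundle $\cO(1)$. So the spaces $G/\fm G$ form an extension of $\cO(-1)$ by $\cO$, which splits.

The unique rational components are therefore the Hirzebruch surfaces $\mathbb F_3$ and $\mathbb F_1$. The two varieties are not isomorphic.
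\end{example}

\begin{example}\label{ex:78}
The flags \eqref{eq:flags} make sense for any ideal $J$ of finite colength. Let $x,w$ be coordinates on $W$ at $p$, let $C$ have multiplicity at least $5$ there, and take $J=(x^4,w^4)$, $k=1$ and $m=4$. Over the points of $\Hilb^1(C)=C$ other than $p$, the two fibres are isomorphic.

Over $p$, write the equation of $C$ as $ax+bw$ with $a,b\in\fm^4$. As a module over $\C[[x,w]]$, the ideal $I$ has two generators, with relations $(w,-x)$ and $(a,b)$. Its dual $G$ is presented by the transposed matrix. Hence
\[
I/\fm^4I\simeq\fm/\fm^5,\qquad G/\fm^4G\simeq\C\oplus\C[[x,w]]/\fm^4 .
\]
Every quotient of length $4$ is killed by $\fm^4\supset J$. We count torus fixed points, writing $\mathrm p(i)$ for the number of partitions of $i$. The two fibres have Euler numbers $\mathrm p(5)=7$ and $\mathrm p(4)+\mathrm p(3)=8$.

So the two varieties have different Euler numbers. Theorem~\ref{thm:A} holds for every finite subscheme, but its extension to all multiplicities does not.
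\end{example}

\end{document}
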